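# A short proof of the Brown–Goodwin classification for even multiplicity finite W-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $e$ be an even multiplicity nilpotent element of $\mathfrak g=\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$. Brown and Goodwin proved that an irreducible $U(\mathfrak g,e)$-module of integral highest weight is finite dimensional exactly when its table is conjugate to a column strict table. We give a short proof, including singular weights and parts of mixed parity. The idea is that a conjugate with the largest sum of entries in its upper half is column strict.

## 1. Introduction

**Previous work.** Brundan, Goodwin and Kleshchev [BGK] introduced highest weight modules for finite $W$-algebras. Losev [L3, L4] reduced their finite dimensionality to a question about associated varieties of primitive ideals. In classical types these varieties were computed by Barbasch and Vogan [BV], whose rule was later restated in [BXX, BMW].

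Brown [Br] classified the finite dimensional irreducible modules for rectangular nilpotent elements, using twisted Yangians. Brown and Goodwin [BG1, Theorem 5.13] then treated all even multiplicity elements at integral central characters. The papers [BG2, BG3, BG4] build on that work. Losev and Ostrik [LO] give a classification in all types, but in terms of cells rather than highest weights.

The only proof of the Brown–Goodwin theorem that I know is the original one. Besides the theorems of Losev and Barbasch–Vogan, it uses:

- a theory of Levi subquotients of $W$-algebras, compatible with component groups [BG1, §3];
- Brown's classification and his computation of the component group action;
- a Robinson–Schensted characterization of column strict convex tables [BG1, §4], together with Joseph's description of associated varieties in type A;
- an induction on the number of rows, with a case analysis of symbols [BG1, §5.4].

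**What is new.** We prove the same theorem, with the same explicit operators, using none of these four ingredients and no result of [BG1]. We keep the general theorems of Losev and Barbasch–Vogan. Otherwise we need only classical facts about primitive ideals and tableaux, stated in Section 3. There are three steps.

1. The operators are products of moves that preserve primitive ideals up to conjugacy.
2. One counting inequality shows that the operators are defined whenever the module is finite dimensional.
3. A greedy filling shows that a conjugate of maximal sum is column strict.

The last step also shows that a column strict conjugate is reached by applying sum-increasing operators in any order.

**Sources of ideas.** The marked boxes below are the hollow diagrams of [BXX, BMW]. Knuth moves and related operations are used to study the component group in [BG1, Remark 5.8] and [BG4]. A different greedy filling appears in [BG1, Algorithm 4.11]. The rows $K_i$ in Section 7 are analogues of the keys of Lascoux and Schützenberger [LS]. The Galois argument in Proposition 1 shortens the proof of [BG1, Proposition 3.12], starting from the same facts.

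## 2. The theorem

Let $\tilde G=\mathrm{Sp}_{2n}(\mathbb C)$ (type C) or $\mathrm O_{2n}(\mathbb C)$ (type D), with identity component $G$ and Lie algebra $\mathfrak g$. We omit the abelian algebra $\mathfrak{so}_2$, for which the theorem is trivial. Let $\mathfrak t\subset\mathfrak b$ be the standard Cartan and Borel subalgebras, and $W$ the Weyl group. The simple roots are the $\epsilon_i-\epsilon_{i+1}$, together with $2\epsilon_n$ in type C or $\epsilon_{n-1}+\epsilon_n$ in type D.

An integral weight is a word of length $n$ whose letters all lie in $\mathbb Z$ or, in type D, all lie in $\frac12+\mathbb Z$. Call a positive integer *good* if it is even in type C, or odd in type D.

### Rows and tables

Write $\bar a=-a$, and $\bar v=\bar v_m\cdots\bar v_1$ for a word $v=v_1\cdots v_m$. A *row* is a weakly increasing word, which we identify with a multiset.

For rows of equal length, $X>Y$ means $x_i>y_i$ for all $i$. Equivalently, some bijection $X\to Y$ sends each entry to a smaller one. Define $X\ge Y$ similarly.

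Fix $p_1\ge\dots\ge p_r>0$ with sum $n$, and put $\mathbf p=(p_1,p_1,\dots,p_r,p_r)$. A *table* $A$ consists of the left-justified rows
$$R_r,\ \dots,\ R_1,\ R_{-1},\ \dots,\ R_{-r},$$
from top to bottom, where $|R_i|=p_i$, $R_{-i}=\bar R_i$, and $u_A=R_r\cdots R_1$ is an integral weight. Let $\Sigma(A)$ be the sum of the letters of $u_A$.

The table is *column strict* if its entries can be permuted within rows so that every column strictly decreases downwards. In type D one exception is allowed: the two middle entries of one column may both be $0$. These tables form the set $\mathrm{Pyr}^{\mathrm c}_\phi(\mathbf p)$ of [BG1].

### Modules

Let $\mathfrak g_0=\mathfrak{gl}_{p_r}\oplus\dots\oplus\mathfrak{gl}_{p_1}$ be the standard Levi subalgebra, with Weyl group $W_0$ and centre $\mathfrak t^e$. Let $e$ be its standard regular nilpotent element, which has Jordan type $\mathbf p$.

The parabolic subalgebra $\mathfrak g_0+\mathfrak b$ determines a Cartan subquotient $\mathcal W^0$ of $U(\mathfrak g,e)$. By [BGK, Theorem 4.3 and Lemma 5.1] there is an isomorphism
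$$\xi:\mathcal W^0\to S(\mathfrak t)^{W_0}.$$
Let $L(A)$ be the irreducible $U(\mathfrak g,e)$-module of highest weight $x\mapsto\xi(x)(u_A)$. Every finite dimensional irreducible module with integral central character is isomorphic to $L(A)$ for a unique table $A$ [BGK, §§4–5].

### Operators

We recall the partially defined operators of [BG1, §§4.3, 5.3]. We describe them on the upper half of a table, since the lower half is determined by symmetry. In intermediate steps the lengths $p_i$ may occur in any order.

The *swap* $s_j$ acts on the rows $X=R_{j+1}$ and $Y=R_j$ as follows.

- If $|X|\le|Y|$, choose $Z\subseteq Y$ of largest sum subject to $X>Z$. Replace $(X,Y)$ by $(X\cup(Y\setminus Z),\,Z)$.
- If $|X|\ge|Y|$, choose $Z\subseteq X$ of smallest sum subject to $Z>Y$. Replace $(X,Y)$ by $(Z,\,Y\cup(X\setminus Z))$.

The swap is undefined if there is no such $Z$. Uniqueness of $Z$ follows from Lemma 2 below. For rows of equal length, a defined swap changes nothing.

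Let $R$ be a row of good length. In type C, temporarily adjoin a $0$ to it. Define $\sharp R$ to be the largest entry such that the other entries can be split into pairs with positive sums, if such an entry exists. The row $cR$ is obtained from $R$ by negating one copy of $\sharp R$. In particular, $cR=R$ if $\sharp R=0$. On tables, $c$ acts on $R_1$.

For each good part $l$ of $\mathbf p$, let $i$ be least with $p_i=l$, and put
$$c_l=s_{i-1}\cdots s_1\;c\;s_1\cdots s_{i-1}.$$
These are the operators that [BG1] attaches to the generators of the component group $\tilde C$ of the centralizer of $e$ in $\tilde G$. Two tables are *conjugate* if a sequence of these operators takes one to the other. We will see that $B=c_lA$ implies $A=c_lB$.

> **Theorem** ([BG1, Theorem 5.13]). The module $L(A)$ is finite dimensional if and only if $A$ is conjugate to a column strict table.

We also prove that every $c_lA$ is defined when $L(A)$ is finite dimensional.

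## 3. Results that we quote

Let $J(\lambda)\subset U(\mathfrak g)$ be the annihilator of the irreducible $\mathfrak g$-module of highest weight $\lambda-\rho$. Its associated variety is the closure of a nilpotent orbit. We denote the Jordan type of this orbit by $\operatorname{type}(\lambda)$.

**(A) Tableaux** [F, Gr]. Knuth equivalence $\equiv$ is generated by the following relations on consecutive letters:
$$zxy\equiv xzy\quad(x\le y<z),\qquad yzx\equiv yxz\quad(x<y\le z).$$
The class of a word $w$ contains the reading word of exactly one semistandard tableau, found by row insertion. Write $\operatorname{sh}(w)$ for its shape. The map $w\mapsto\bar w$ preserves Knuth equivalence and shapes.

By Greene's theorem, the first $k$ rows of $\operatorname{sh}(w)$ have as many boxes as the largest union of $k$ weakly increasing subsequences of $w$ has letters. The same holds for columns and strictly decreasing subsequences. By Pieri's rule, multiplying $w$ on either side by a row enlarges its shape by at most one box in each column.

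**(B) Primitive ideals** ([Jo], [V], [Ja, Kap. 5]). Let $u$ be an integral weight.

1. The partition $\operatorname{type}(u)$ depends only on the set of positive roots $\gamma$ with $\langle u,\gamma^\vee\rangle>0$.
2. If $\alpha,\beta$ are simple roots with $\langle u,\alpha^\vee\rangle>0$ and $\langle u,\beta^\vee\rangle\le0<\langle s_\alpha u,\beta^\vee\rangle$, then $J(u)=J(s_\alpha u)$.

The first statement is the translation principle. For regular weights, the second is the familiar fact that $w$ and $s_\alpha w$ give the same primitive ideal when their left descent sets are incomparable. Its singular case follows by translating from the regular weights $Nu-\rho$ and $s_\alpha(Nu-\rho)$, with $N$ large.

**(C) The Barbasch–Vogan rule** ([BV, Proposition 17 and Theorem 18]; see [BXX, BMW] for this form, including singular weights). For a word $v$, put $q(v)=\operatorname{sh}(v\bar v)$. Call the box $(i,j)$ *marked* if $i+j$ is odd in type C, or even in type D. Thus $(1,j)$ is marked exactly when $j$ is good.

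1. For a word $v$ of any length, $q(v)$ has exactly $|v|$ marked boxes.
2. For an integral weight $u$, $\operatorname{type}(u)$ is the unique special partition for $\mathfrak g$ with the same marked boxes as $q(u)$.

To compare this with the statement in terms of symbols, pad a partition $q$ to $N$ parts, with $N$ odd in type C and even in type D. The entries of its symbol are the weakly decreasing numbers
$$\left\lfloor\frac{q_i+N-i}2\right\rfloor=\#\{\text{marked boxes in row }i\}+\left\lfloor\frac{N-i}2\right\rfloor .$$
So having the same symbol entries means having the same marked boxes. The partition $\mathbf p$ is special, since all its columns have even length.

**(D) Losev's criterion.** Each irreducible $U(\mathfrak g,e)$-module $L$ determines a primitive ideal $I(L)=(\operatorname{Ann}L)^\dagger$ of $U(\mathfrak g)$ with the same central character. Its associated variety contains $\overline{G e}$, with equality exactly when $L$ is finite dimensional [L1, Theorem 1.2.2].

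There is an isomorphism $\xi':\mathcal W^0\to S(\mathfrak t)^{W_0}$ with the following property. Suppose $\lambda\in\mathfrak t^*$ satisfies $\langle\lambda,\alpha^\vee\rangle\notin\mathbb Z_{>0}$ for every positive root $\alpha$ of $\mathfrak g_0$. Then the irreducible module $L$ of highest weight $x\mapsto\xi'(x)(\lambda)$ has $I(L)=J(\lambda)$ ([L3, Theorem 4.1], [L4, Theorem 5.1.1]). Every $W_0$-orbit contains such a $\lambda$, so $\xi'$ induces the Harish-Chandra isomorphism $Z(\mathfrak g)\to S(\mathfrak t)^W$.

The map $\xi$ also induces the Harish-Chandra isomorphism [BGK, Theorem 4.7 and §5.1]. Both maps send the image in $\mathcal W^0$ of each $t\in\mathfrak t^e$ to $t$ plus a constant ([BGK, Lemma 4.2], [L3, Remark 5.5]).

**Proposition 1.** *We have $I(L(A))=J(u_A)$. The module $L(A)$ is finite dimensional if and only if $\operatorname{type}(u_A)=\mathbf p$.*

*Proof.* The automorphism $\xi'\xi^{-1}$ of $S(\mathfrak t)^{W_0}$ fixes $S(\mathfrak t)^W$. The field extension $\mathbb C(\mathfrak t^*)/\mathbb C(\mathfrak t^*)^W$ is Galois with group $W$, so this automorphism is the restriction of some $w\in W$. For $t\in\mathfrak t^e$, the element $wt-t$ is both linear and constant, hence zero. The pointwise stabilizer of $\mathfrak t^e$ in $W$ is $W_0$. Thus $w\in W_0$ and $\xi=\xi'$.

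The rows of $A$ weakly increase, so (D) applies to $u_A$. Finally, if the closure of an orbit of Jordan type $\mathbf p$ contains $Ge$, then it equals $\overline{Ge}$ by dimension. This covers the very even case too. ∎

## 4. Greedy matching

**Lemma 2.** *Let $x_1,\dots,x_k$ be numbers in any order, and let $Y$ be a row. Choose successively $y_j$ to be the largest unused entry of $Y$ smaller than $x_j$. If $\{x_1,\dots,x_k\}>Z$ for some $Z\subseteq Y$, then all these choices are possible, and $\{y_1,\dots,y_k\}\ge Z$.*

*Proof.* Enumerate $Z$ so that $z_j<x_j$. Then $y_1$ exists and $y_1\ge z_1$. If $y_1=z_j$ for some $j$, interchange $z_1$ and $z_j$. Otherwise replace $z_1$ by $y_1$. The inequalities $z_j<x_j$ persist, $Z$ has not decreased, and now $z_1=y_1$. Delete $x_1$ and $y_1$ and use induction. ∎

Thus the set $Z$ in the first kind of swap is found greedily. The same holds for the second kind, because $v\mapsto\bar v$ interchanges the two kinds.

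**Lemma 3.** *A swap preserves the Knuth class of $XY$, and swapping again restores $(X,Y)$.*

*Proof.* Row insertion of $Y$ into $X$ makes each letter of $Y$ bump the least unused entry of $X$ exceeding it. This is the greedy rule for the second kind of swap. So that swap produces the tableau of $XY$. By symmetry, both kinds preserve the Knuth class.

If a swap of the first kind is defined, then $XY$ is already the reading word of a tableau. The swap back is defined because $X>Z$. It produces the unique tableau in this Knuth class, so it restores $(X,Y)$. The other order follows by symmetry. ∎

An *$i$-chain* in a table is a sequence
$$Z_i>\dots>Z_1>Z_{-1}>\dots>Z_{-i},\qquad Z_j\subseteq R_j,\quad |Z_j|=p_i.$$

**Lemma 4.** *If a table has an $i$-chain $(Z^i_j)_j$ for each $i=1,\dots,r$, then it is column strict.*

*Proof.* Arrange the top row arbitrarily. Fill each subsequent row from left to right. In a box with a box above it, put the largest unused entry of the row that is smaller than the entry above. Fill the remaining boxes arbitrarily.

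We show, from the top down, that this succeeds and that the first $p_i$ entries of row $j$ form a multiset $\ge Z^i_j$ whenever $i\ge|j|$. For $i=j$, both multisets are the whole row. Otherwise the row $j'$ immediately above has $|j'|\le i$, and its first $p_i$ entries form a multiset $\ge Z^i_{j'}>Z^i_j$. By Lemma 2, the first $p_i$ boxes of row $j$ can be filled and satisfy the claim. Taking $i=\max(|j|,|j'|)$ covers every box of row $j$ that has a box above it. ∎

## 5. The operators preserve the type

Call a row $M=b_1\cdots b_k$ *positive* if $M>\bar M$, that is, if $b_i+b_{k+1-i}>0$ for all $i$. The empty row is positive. The description of $>$ by bijections gives three facts:

- A row of even length is positive exactly when it splits into pairs with positive sums.
- A row $M$ of odd length is positive exactly when $M\cup\{0\}$ is.
- Adjoining a positive number to a positive row gives a positive row.

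**Lemma 5.** *Let $R=M\cup\{a\}$ have good length, with $a\ne0$. Then $\sharp R=a$ if and only if $M$ is positive and*
$$\#\{b\in M:b\le-|a|\}=\#\{b\in M:b>|a|\}.\tag{1}$$
*In particular, $c(cR)=R$ for every row $R$ on which $c$ is defined.*

*Proof.* In type C, adjoin $0$ to $M$ and $R$. This affects neither the positivity of $M$ nor (1). We may now assume that $M=b_1\cdots b_{2m}$ is positive, since both sides require this.

Let $j$ and $j'$ count the entries of $M$ that are $\le a$ and $\le-a$ respectively. Then (1) says that $j+j'=2m$. Always $j+j'\le2m$, since otherwise $b_j+b_{j'}\le0$ would contradict positivity. If $j=2m$, both sides of the equivalence hold.

Suppose $j<2m$. Deleting a larger entry from $R$ leaves an entrywise smaller row. Hence $\sharp R=a$ exactly when deleting $b_{j+1}$ leaves a row that is not positive. That row is $M$ with $b_{j+1}$ replaced by $a$. It fails to be positive exactly when $a+b_{2m-j}\le0$, that is, when $j'\ge2m-j$.

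The last assertion holds because the criterion is unchanged by $a\mapsto-a$, and $cR=R$ when $\sharp R=0$. ∎

Let $\sim$ be the equivalence relation on words generated by the Knuth relations and the following moves *at the right end* of a word:

- in type D, $\ a\sim\bar a$;
- in type C, $\ ba\sim b\bar a$ if $-a<b\le a$, and $\ b\bar a\sim\bar ab$ if $a,b>0$.

Clearly $v\sim v'$ implies $wv\sim wv'$.

If $u\sim u'$ are integral weights, then $J(u)$ and $J(u')$ are $\tilde G$-conjugate. Indeed, the type D move is the diagram automorphism induced by $\mathrm O_{2n}$. Each other move is an instance of (B2), as follows, with coordinates numbered within the displayed subword.

| Move | $\alpha$ | $\beta$ | $\langle u,\alpha^\vee\rangle$ | $\langle u,\beta^\vee\rangle$ | $\langle s_\alpha u,\beta^\vee\rangle$ |
|---|---|---|---|---|---|
| $zxy\to xzy$ | $\epsilon_1-\epsilon_2$ | $\epsilon_2-\epsilon_3$ | $z-x$ | $x-y$ | $z-y$ |
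| $yzx\to yxz$ | $\epsilon_2-\epsilon_3$ | $\epsilon_1-\epsilon_2$ | $z-x$ | $y-z$ | $y-x$ |
| $ba\to b\bar a$ | $2\epsilon_2$ | $\epsilon_1-\epsilon_2$ | $a$ | $b-a$ | $b+a$ |
| $b\bar a\to\bar ab$ | $\epsilon_1-\epsilon_2$ | $2\epsilon_2$ | $a+b$ | $-a$ | $b$ |

**Lemma 6.** *If $cR$ is defined, then $R\sim cR$.*

*Proof.* For a row $xZy$ with $x+y>0$, we have
$$xZy\ \sim\ xZ\bar y\ \equiv\ x\bar yZ.\tag{2}$$
The first step is a move at the right end. The second is row insertion of $\bar y$, which bumps $x$.

We may assume $a=|\sharp R|>0$. By Lemma 5, the rows $R$ and $cR$ are, in some order,
$$X\,N\,a\,Y\qquad\text{and}\qquad X\,\bar a\,N\,Y,$$
where $XNY$ is positive, $|X|=|Y|$, and the entries of $N$ lie in $(-a,a]$. If $X$ is nonempty, both rows have the same first letter $x$ and the same last letter $y$, with $x+y>0$. Apply (2) to both and set aside the common prefix $x\bar y$. Repeating this, we reduce to the following claim.

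*If $N$ is positive, its entries are at most $a$, and $|N|+1$ is good, then $Na\sim\bar aN$.*

If $N$ is empty, this is the type D move. If $N=b$, it is the type C sequence $ba\sim b\bar a\sim\bar ab$. Otherwise write $N=xN'y$. Then $N'$ is positive and $\bar a\le\bar y<x$, so
$$xN'ya\ \sim\ x\bar aN'y\ \sim\ x\bar a\bar yN'\ \equiv\ \bar ax\bar yN'\ \sim\ \bar axN'y.$$
The four steps use (2), induction on $|N|$, a Knuth relation, and (2) again. ∎

Lemmas 3, 5 and 6 give the following.

**Corollary 7.** *Whenever they are defined, the swaps, $c$, and the $c_l$ preserve $J(u_A)$ up to $\tilde G$-conjugacy. Hence they preserve $\operatorname{type}(u_A)$. If $B=c_lA$, then $A=c_lB$.*

## 6. A counting inequality

Let $\mu_k(v)$ be the number of marked boxes in the first $k$ columns of $q(v)$. For every row $R$,
$$\mu_k(Rv)\le\mu_k(v)+\min(k,|R|).\tag{3}$$
Indeed, by Pieri's rule, passing from $v\bar v$ to $Rv\bar v\bar R$ adds at most two consecutive boxes to each column. So each column gains at most one marked box. By (C1), exactly $|R|$ marked boxes are added in total. This proves (3).

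**Lemma 8.** *Let $u=R_r\cdots R_1$ be an integral weight with $\operatorname{type}(u)=\mathbf p$, where the rows have lengths $p_1,\dots,p_r$ in any order.*

1. *Every swap of adjacent rows is defined.*
2. *If $|R_1|$ is good, then $\sharp R_1$ is defined. Otherwise $R_1$ is positive.*

*Proof.* By (C2), $q(u)$ has the same marked boxes as $\mathbf p$. Therefore
$$\mu_k(u)=\sum_i\min(k,p_i)\quad\text{for all }k.\tag{4}$$

*Part 1.* Let adjacent rows $X,Y$ have lengths $m\ge k$, in either order. The tableau of $XY$ has shape $(m+d,k-d)$ for some $d\ge0$. Replace $XY$ by the two rows of this tableau. This does not change $q(u)$. Applying (3) to all rows of the new factorization gives
$$\mu_k(u)\le\sum_i\min(k,p_i)-d.$$
So $d=0$ by (4), and $XY$ has no weakly increasing subsequence of length $m+1$.

Suppose $|X|\le|Y|$. If $x_j\le y_j$ for some $j$, then $x_1\cdots x_jy_j\cdots y_m$ would be such a subsequence. Hence $X>y_1\cdots y_k$, and the swap is defined. The other case follows by applying $v\mapsto\bar v$.

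*Part 2.* Write $R_1=a_1\cdots a_l$. Apply (3) to the rows $R_2,\dots,R_r$ with $k=l$. Comparison with (4) gives $\mu_l(R_1)\ge l$. By (C1), $q(R_1)$ therefore has no marked box beyond column $l$. So its first row has length at most $l+1$ if $l$ is good, and at most $l$ otherwise.

If $a_i+a_j\le0$, then $a_1\cdots a_i\bar a_j\cdots\bar a_1$ is a weakly increasing subsequence of $R_1\bar R_1$ of length $i+j$. If $l$ is not good, it follows that $a_i+a_j>0$ whenever $i+j=l+1$, so $R_1$ is positive. If $l$ is good, the same holds whenever $i+j=l+2$. Then $a_2\cdots a_l$ is positive, so $\sharp R_1$ is defined. ∎

## 7. Proof of the theorem

**Zeros in type D.** We first remove the exception from the definition of column strictness. Suppose we are in type D and $R_1$ contains a zero. Form a table $A^\circ$ by tripling all letters of $u_A$, then replacing the last zero by $1$ and all other zeros by $-2$. In all other cases put $A^\circ=A$.

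This does not change which of the numbers $u_i\pm u_j$, for $i<j$, are positive. So $u_A$ and $u_{A^\circ}$ have the same type, by (B1).

All strict inequalities between entries persist. In reading order, the former zeros of the whole table become
$$-2,\dots,-2,\ 1,\ -1,\ 2,\dots,2.$$
The only decreasing pair among them is $(1,-1)$, which lies in the two middle rows. Hence $A$ is column strict if and only if $A^\circ$ is. The exception cannot occur in $A^\circ$.

**Sufficiency.** Let $A$ be column strict. The rows of $A^\circ$ partition its reading word into weakly increasing subsequences with lengths $\mathbf p$. Its suitably arranged columns partition the same word into strictly decreasing subsequences with lengths $\mathbf p^T$. Greene's theorem gives
$$q(u_{A^\circ})\ge\mathbf p\qquad\text{and}\qquad q(u_{A^\circ})^T\ge\mathbf p^T$$
in the dominance order. Thus $q(u_{A^\circ})=\mathbf p$, and $\operatorname{type}(u_A)=\mathbf p$ by (C2). By Corollary 7 and Proposition 1, $L(B)$ is finite dimensional for every conjugate $B$ of $A$.

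**Necessity.** Let $L(A)$ be finite dimensional, so that $\operatorname{type}(u_A)=\mathbf p$. By Lemma 8 and Corollary 7, each successive step in each $c_l$ is defined and preserves the type. So every $c_l$ is defined on every conjugate of $A$.

The operators only permute the letters of $u_A$ and change their signs, so there are finitely many conjugates. Replace $A$ by one with $\Sigma(A)$ maximal. We show that it is column strict.

For each $i$, apply $s_{i-1},\dots,s_1$ in turn to $A$, and let $K_i$ be the resulting row in position $1$. Each of these swaps is of the first kind. Their definition gives
$$R_i=Z_i>Z_{i-1}>\dots>Z_1=K_i,\qquad Z_j\subseteq R_j.\tag{5}$$

If $p_i$ is not good, then $K_i$ is positive by Lemma 8.

Suppose $l=p_i$ is good. Swaps of equal-length rows change nothing, so $K_i$ is the row to which $c$ is applied in computing $c_lA$. Hence
$$\Sigma(c_lA)=\Sigma(A)-2\,\sharp K_i,$$
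and maximality gives $\sharp K_i\ge0$. If $\sharp K_i>0$, then $K_i$ is a positive row with a positive number adjoined, so it is positive. If $\sharp K_i=0$ in type C, then $K_i$ is positive by definition. If $\sharp K_i=0$ in type D, then $K_i$ is a positive row together with a zero of $R_1$. In that case we take this zero to be the one that becomes $1$ in $A^\circ$.

In every case, (5) gives a sequence $Z_i^\circ>\dots>Z_1^\circ$ in $A^\circ$ with $Z_1^\circ$ positive. Therefore
$$Z_i^\circ>\dots>Z_1^\circ>\overline{Z_1^\circ}>\dots>\overline{Z_i^\circ}$$
is an $i$-chain in $A^\circ$. By Lemma 4, $A^\circ$ is column strict, and hence so is $A$. ∎

**Remark 1.** We used only that no single $c_l$ increases $\Sigma(A)$. So, from any table with $L(A)$ finite dimensional, applying sum-increasing operators in any order until none remains ends at a column strict table.

**Remark 2.** The theorem also holds when conjugacy means twisting modules by $\tilde C$, as first shown in [BG2]. Twisting preserves dimension, which gives one direction.

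Conversely, let $L(A)$ be finite dimensional, and let $B$ be a column strict conjugate of $A$. By Proposition 1 and Corollary 7, $I(L(A))$ and $I(L(B))$ are $\tilde G$-conjugate. If they differ, we are in type D and $\mathbf p$ has an odd part. Then the centralizer of the $\mathfrak{sl}_2$-triple of $e$ meets $\tilde G\setminus G$, and twisting $L(B)$ by such an element makes the ideals equal. Finite dimensional irreducible modules with the same ideal $I$ are conjugate under the component group [L2, Theorem 1.2.2]. So $L(A)$ is a twist of $L(B)$.

## References

[BMW] Z. Bai, J.-J. Ma and Y. Wang, *On the annihilator variety of a highest weight module for classical Lie algebras*, arXiv:2304.03475.

[BXX] Z. Bai, W. Xiao and X. Xie, *Gelfand–Kirillov dimensions and associated varieties of highest weight modules*, arXiv:2005.11536.

[BV] D. Barbasch and D. Vogan, *Primitive ideals and orbital integrals in complex classical groups*, Math. Ann. 259 (1982), 153–199.

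[Br] J. Brown, *Representation theory of rectangular finite W-algebras*, J. Algebra 340 (2011), 114–150.

[BG1] J. Brown and S. M. Goodwin, *Finite dimensional irreducible representations of finite W-algebras associated to even multiplicity nilpotent orbits in classical Lie algebras*, arXiv:1009.3869. Numbering follows the arXiv version.

[BG2] J. Brown and S. M. Goodwin, *On changing highest weight theories for finite W-algebras*, arXiv:1105.3308.

[BG3] J. Brown and S. M. Goodwin, *Non-integral representation theory of even multiplicity finite W-algebras*, arXiv:1112.6293.

[BG4] J. Brown and S. M. Goodwin, *Representation theory of type B and C standard Levi W-algebras*, arXiv:1209.2882.

[BGK] J. Brundan, S. M. Goodwin and A. Kleshchev, *Highest weight theory for finite W-algebras*, Int. Math. Res. Not. (2008), Art. ID rnn051.

[F] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.

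[Gr] C. Greene, *An extension of Schensted's theorem*, Adv. Math. 14 (1974), 254–265.

[Ja] J. C. Jantzen, *Einhüllende Algebren halbeinfacher Lie-Algebren*, Springer, 1983.

[Jo] A. Joseph, *A characteristic variety for the primitive spectrum of a semisimple Lie algebra*, in Lecture Notes in Math. 587, Springer, 1977, 102–118.

[LS] A. Lascoux and M.-P. Schützenberger, *Keys & standard bases*, in Invariant Theory and Tableaux, Springer, 1990, 125–144.

[L1] I. Losev, *Quantized symplectic actions and W-algebras*, J. Amer. Math. Soc. 23 (2010), 35–59.

[L2] I. Losev, *Finite-dimensional representations of W-algebras*, Duke Math. J. 159 (2011), 99–143.

[L3] I. Losev, *On the structure of the category $\mathcal O$ for W-algebras*, arXiv:0812.1584.

[L4] I. Losev, *1-dimensional representations and parabolic induction for W-algebras*, Adv. Math. 226 (2011), 4841–4883; arXiv:0906.0157.

[LO] I. Losev and V. Ostrik, *Classification of finite dimensional irreducible modules over W-algebras*, arXiv:1202.6097.

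[V] D. Vogan, *A generalized τ-invariant for the primitive spectrum of a semisimple Lie algebra*, Math. Ann. 242 (1979), 209–224.
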